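\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}

\title{Optimal Routing to Parallel Queues\\ with a Long Information Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a dispatcher that sends a Poisson stream of jobs to $N$ exponential servers and learns of each departure only after a delay. The cost is the expected number of jobs in the system, discounted or averaged over time. At load $1-\eps$, delays of order $\eps^{-2}$ let the queues change by as much as their own size before the dispatcher hears of it. We find the optimal cost and an asymptotically optimal policy in this regime. Uniformly in the delays, the optimal number of jobs is $\eps^{-1}V+O(\eps^{-1/2}\log(1/\eps))$, where $V$ is the value of a convex Brownian control problem with delayed observations. For the discounted cost we give a dual formula for $V$. It shows that a control is optimal exactly when the dispatcher cannot tell the servers' last idle times apart. We deduce that complete resource pooling is impossible, and that joining the shortest estimated queue, with the natural linear estimate, is not asymptotically optimal. For two servers, $L^\natural$-convexity gives the structure of the exact optimal policy at every load and delay.
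\end{abstract}

\section{Introduction}

Consider a dispatcher in front of $N$ parallel queues. Jobs arrive in a single stream, and each must be sent to a server on arrival. The dispatcher remembers its own decisions, but the news that a job has left reaches it only after a delay. We want a routing policy that minimizes the expected number of jobs in the system.

With no delay, joining the shortest queue is optimal for identical exponential servers \citep{Win77,EVW80}. For unequal servers it is optimal in heavy traffic, by an argument in two steps \citep{Rei84}. (1) No policy does better than a single server with the combined rate. (2) Joining the shortest queue keeps the queues nearly equal, so no server idles while another has much work, and the bound is attained. This is called complete resource pooling.

\citet{Lip19} poses load balancing with delayed information as an open problem. \citet{ZSW21} answer the question when the age of the information stays of order one as the load approaches one. Pooling then survives. Long delays are different. At load $1-\eps$, the queues hold order $\eps^{-1}$ jobs and change by that amount in a time of order $\eps^{-2}$. If the delay is of this order, as in \citet{AL21}, a server can run dry before the dispatcher hears of it. Whether it has done so depends on when each unacknowledged job was sent, so the state is a function on the delay interval. As far as we know, neither the optimal cost nor an asymptotically optimal policy has been found in this regime.

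We find both, for any number of exponential servers with arbitrary rates and delays. Our main result, Theorem~\ref{thm:main}, says that with delays $d_1,\dots,d_N$ the optimal mean number of jobs is
\[
\eps^{-1}V(\eps^2d_1,\dots,\eps^2d_N)+O\big(\eps^{-1/2}\log(1/\eps)\big),
\]
uniformly in the delays. Here $V$ is the value of a Brownian control problem. The theorem covers both discounted and long-run average cost, and it constructs a policy that attains this value. The analysis has four parts.
(1) We write the cost as a function of the cumulative allocations. It is convex, and for two servers it is $L^\natural$-convex, which gives the structure of the exact optimal policy (Theorem~\ref{thm:two}).
(2) We relax the problem by allowing fractional and negative allocations, and show how to carry any relaxed control between Poisson and Gaussian noise at little cost (Proposition~\ref{prop:transfer}).
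(3) For the discounted cost, we derive a dual formula for $V$ and a necessary and sufficient optimality condition (Theorem~\ref{thm:dual}).
(4) We show that a real dispatcher can track any relaxed control at the price of $O(\log(1/\eps))$ jobs (Proposition~\ref{prop:track}).

The optimality condition also shows that the obvious policy is the wrong one. A dispatcher that keeps its linear estimates of the queues equal loses a fixed fraction of the optimal discounted cost (Theorem~\ref{thm:jseq}).

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:model} formulates the model and the Brownian problem. Section~\ref{sec:two} treats two servers. Section~\ref{sec:prop} studies the Brownian problem, and Section~\ref{sec:policy} constructs the policy and proves the main theorem. Section~\ref{sec:concl} discusses what remains open. Routine proofs are in the Appendix.

\section{Literature Review}\label{sec:lit}

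Routing with delayed observations was first studied as a Markov decision process. For two identical queues in slotted time, \citet{KK95} show that joining the shortest expected queue is optimal when the delay is one slot and is not optimal for longer delays. \citet{Art95} treats two unequal servers with a delay of one slot, and \citet{AS95} study monotone policies for two-action problems with delayed information. \citet{Mit00} shows that joining the queue that was shortest some time ago can perform very poorly. \citet{HR21} propose dispatching rules for delayed acknowledgements and evaluate them numerically.

In heavy traffic, \citet{ZSW21} and \citet{HYY25} give policies that achieve complete resource pooling in spite of delays. By Corollary~\ref{cor:pool}, no policy can do so in the regime studied here. The closest work is \citet{AL21}. They place the delay on the diffusion time scale and derive the limits of a general class of join-the-shortest-estimated-queue policies. Those limits describe given policies, whereas we optimize over all policies.

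Our method draws on several sources. Tracking the solution of a discretized Brownian problem goes back to \citet{Har96}, and \citet{BG12} prove convergence of value functions for networks with full information. The use of multipliers for information constraints is due to \citet{RW76}.

For two queues without delay, \citet{Haj84} proves that a switching curve is optimal. Discrete convexity \citep{Mur03} has been applied to queueing control by \citet{AGH03} and to lost-sales inventory with a lead time by \citet{Zip08}, where lost demand plays the part of our idleness. \citet{XZZ16} extend $L^\natural$-convexity to states that are functions. We use their notion, together with the comparison argument of \citet{Top78}.

\section{Model Description}\label{sec:model}

\subsection{Problem Formulation}

\subsubsection{Modeling Details}

Fix $N\ge2$ and service rates $\mu_1,\dots,\mu_N>0$ with $\sum_i\mu_i=1$, and let $\mu_*=\min_i\mu_i$. Jobs arrive according to a Poisson process $A$ of rate $1-\eps$. Potential service completions at server $i$ form a Poisson process $S_i$ of rate $\mu_i$. These processes are independent, and the system starts empty.

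Unless stated otherwise, functions of time are right-continuous with left limits and vanish on $(-\infty,0]$. We write $x(s,t]=x(t)-x(s)$ and
\[
\Gamma(x)(t)=\sup_{s\le t}x(s,t].
\]
The map $\Gamma$ is subadditive and positively homogeneous. The letter $K$ denotes a constant that may change from line to line. It depends only on $N$ and the service rates, and not on $\eps$, the delays or the discount rate.

\begin{enumerate}
\item The decisions: $A_i(t)$ is the number of jobs sent to server $i$ by time $t$, so $\sum_iA_i=A$.
\item The dynamics: the number of jobs at server $i$ is $Q_i=\Gamma(A_i-S_i)$, and its departure process is $D_i=A_i-Q_i$.
\item The information: server $i$ reports with delay $d_i\ge0$. A policy $\pi$ routes a job arriving at time $t$ using the arrivals up to $t$, its earlier decisions, each $D_i$ up to $t-d_i$, and private randomization. Thus it knows $Q_i$ up to $t-d_i$.
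\end{enumerate}

The next lemma makes the information independent of the policy. We use it from now on without comment.

\begin{lemma}\label{lem:info}
The set of attainable laws of $(Q_1,\dots,Q_N)$ is unchanged if the dispatcher observes $S_i$, in place of $D_i$, up to time $t-d_i$.
\end{lemma}

\subsubsection{The Cost Function}

Fix $\gamma\ge0$. For a nonnegative function $q$, let
\[
\langle q\rangle=\int_0^\infty\gamma e^{-\gamma t}q(t)\,dt\quad\text{if }\gamma>0,\qquad
\langle q\rangle=\limsup_{T\to\infty}\frac1T\int_0^Tq(t)\,dt\quad\text{if }\gamma=0 .
\]
In both cases, $q'(t)\le q(t-s)+c$ for all $t$, with $s\ge0$, implies $\langle q'\rangle\le\langle q\rangle+c$. We scale time by $\eps^{-2}$ and space by $\eps^{-1}$. The scaled delays are $\tau_i=\eps^2d_i$, and the scaled costs are
\[
J_\eps(\pi)=\Big\langle \eps\,\E\sum_iQ_i(\cdot/\eps^2)\Big\rangle,\qquad J_\eps^*(\tau)=\inf_\pi J_\eps(\pi).
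\]
For $\gamma=0$, $J_\eps(\pi)/\eps$ is the long-run average number of jobs.

\subsection{The Brownian Control Problem and a Heuristic Optimality Condition}

A \emph{noise} is a process $\xi=(\xi_0,\xi_1,\dots,\xi_N)$, where $\xi_0$ represents arrivals and $\xi_i$ represents service at server $i$. Given delays $\tau$, the dispatcher's \emph{view} at time $t$ is
\[
\cO(t)=\big(t,\ \xi_0(\cdot\wedge t),\ \xi_1(\cdot\wedge(t-\tau_1)),\ \dots,\ \xi_N(\cdot\wedge(t-\tau_N))\big).
\]

\begin{definition}
A \emph{control} for $(\xi,\tau)$ is a real-valued process $U=(U_1,\dots,U_N)$ with $\sum_iU_i=\xi_0$, such that $U(t)$ is a fixed Borel function of $\cO(t)$ and of a uniform variable $\zeta$ independent of $\xi$. Its cost, and the value of the problem, are
\[
C(\xi,U)=\Big\langle\E\sum_i\Gamma(U_i-\xi_i)\Big\rangle,\qquad V(\xi,\tau)=\inf_UC(\xi,U).
\]
\end{definition}

Controls need not be monotone. They form a convex set on which the cost is convex. We use three noises.
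\begin{itemize}
\item The Poisson noise $\xi^\eps$ has $\xi^\eps_0(t)=\eps A(t/\eps^2)-t/\eps$ and $\xi_i^\eps(t)=\eps S_i(t/\eps^2)-\mu_it/\eps$.
\item The Brownian noise $B$ has independent Brownian coordinates. $B_0$ has drift $-1$ and variance $1$, and $B_i$ has drift $0$ and variance $\mu_i$.
\item The periodic noise with review period $h$ is $B^h(t)=B(h\lfloor t/h\rfloor)$.
\end{itemize}
We call $V(\tau)=V(B,\tau)$ the value of the \emph{Brownian control problem}.

Every policy defines a control $U_i^\eps(t)=\eps A_i(t/\eps^2)-\mu_it/\eps$ for $(\xi^\eps,\tau)$ with the same cost. Hence
\begin{equation}\label{eq:relax}
V(\xi^\eps,\tau)\le J_\eps^*(\tau).
\end{equation}
For any control, let $I_i(t)=\sup_{s\le t}(\xi_i-U_i)(s)$ be the cumulative idleness of server $i$. Then
\begin{equation}\label{eq:idle}
\sum_i\Gamma(U_i-\xi_i)=\xi_0-\sum_i\xi_i+\sum_iI_i ,
\end{equation}
so the problem is to minimize total idleness.

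Here is a heuristic reading of \eqref{eq:idle}. Let $\theta_i$ be the last time that server $i$ idles before a horizon $T$. Adding a small process $\phi$ to $U_i$ and subtracting it from $U_j$ changes the total idleness by about $\phi(\theta_j)-\phi(\theta_i)$. At an optimum this should have mean zero whenever $\phi$ is a function of the view. Section~\ref{sec:dual} turns this into a theorem.

\section{$L^\natural$-convexity and the Exact Optimal Policy for Two Servers}\label{sec:two}

In this section $N=2$, the cost is discounted, and time is not scaled. The load and the delays are arbitrary.

Reset the clock so that a job arrives at time $0$. Call an earlier job \emph{outstanding} if its departure has not been reported. For $s<0$, let $-z_1(s)$ and $z_2(s)$ be the numbers of outstanding jobs sent after time $s$ to servers 1 and 2, respectively. The state is the pair of functions $z=(z_1,z_2)$. Let $\mathbb D$ be the set of pairs that arise from two finite multisets of negative sending times, ordered pointwise. A larger state has fewer or older jobs at server 1, and more or younger jobs at server 2.

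\begin{definition}
A function $G$ on $\mathbb D$ is $L^\natural$-convex if, for all $z,z'\in\mathbb D$ and integers $k\ge0$,
\[
G\big((z+k)\wedge z'\big)+G\big(z\vee(z'-k)\big)\le G(z)+G(z').
\]
\end{definition}

This is the integer-valued version of the notion in \citet{XZZ16}, written in the form of translation submodularity \citep{Mur03}. Both arguments on the left belong to $\mathbb D$.

Let $A(t)$ now count the arrivals in $[0,t]$. Let $S_i$ vanish up to time $-d_i$ and count the potential completions after it, which are independent of the state. A \emph{plan} $P$ is a nonrandomized policy, recorded as the number $P(t)$ of arrivals in $[0,t]$ that it sends to server 1. Let $H(z,P)$ be its expected discounted cost from state $z$. Randomization cannot help, since we may condition on it.

\begin{proposition}\label{prop:L}
If $P$ and $P'$ are plans and $k\ge0$ is an integer, then $(P+k)\wedge P'$ and $P\vee(P'-k)$ are plans, and
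\begin{equation}\label{eq:L}
H\big((z+k)\wedge z',(P+k)\wedge P'\big)+H\big(z\vee(z'-k),P\vee(P'-k)\big)\le H(z,P)+H(z',P').
\end{equation}
In particular, the optimal cost $\inf_PH(\cdot,P)$ is $L^\natural$-convex.
\end{proposition}

\begin{proof}
Both new processes equal $0$ just before time $0$, jump only at arrivals and by at most one, and use only the dispatcher's information. So they are plans.

Let $p_i$ equal $z_i$ on negative times and $P$ on $[0,\infty)$, and write $p=(p_1,p_2)$. For $t\ge0$ we have $Q_1(t)=\Gamma(p_1-S_1)(t)$ and $Q_2(t)=\Gamma(A-p_2-S_2)(t)$. Therefore
\[
Q_1(t)+Q_2(t)=(A-S_1-S_2)(t)+F(p),\qquad F(p)=\sup_{s\le t}(S_1-p_1)(s)+\sup_{s\le t}(S_2-A+p_2)(s).
\]
The first supremum at $p\wedge p'$ is the larger of its values at $p$ and $p'$, and at $p\vee p'$ it is at most the smaller. The second behaves in the same way with $\wedge$ and $\vee$ exchanged. Thus $F$ is submodular. Also $F(p+k)=F(p)$. Apply submodularity to $p+k$ and $p'$, subtract $k$ from their maximum, discount and take expectations.
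\end{proof}

\begin{lemma}\label{lem:exist}
For each $z\in\mathbb D$ there is a largest optimal plan $P_z$.
\end{lemma}

\begin{theorem}\label{thm:two}
If $z\le z'\le z+k$, then almost surely
\[
P_z(t)\le P_{z'}(t)\le P_z(t)+k\qquad\text{for all }t\ge0 .
\]
The set $\mathbb D_1=\{z:P_z(0)=1\}$ is increasing. It is optimal to send each job to server 1 exactly when the state is in $\mathbb D_1$.
\end{theorem}

\begin{proof}
Take $P=P_z$ and $P'=P_{z'}$ in \eqref{eq:L}. With shift $0$, the states on the left are $z$ and $z'$, so both plans on the left are optimal. Hence $P_z\vee P_{z'}\le P_{z'}$. With shift $k$, the states are $z'$ and $z$, and in the same way $P_z\vee(P_{z'}-k)\le P_z$.

The first inequality at $t=0$ shows that $\mathbb D_1$ is increasing. The states at arrival epochs form a discounted semi-Markov decision process with two actions, and $P_z(0)$ is an optimal first action from $z$. By the optimality equation, taking this action at every arrival is optimal.
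\end{proof}

So the optimal dispatcher does not overreact. If it is told that a server has $k$ fewer jobs, then at no later time has it diverted more than $k$ additional jobs to that server.

\section{Properties of the Brownian Control Problem}\label{sec:prop}

We return to general $N$ and scaled time.

\subsection{Changing the Noise and the Delays}

We need two standard bounds.

\begin{lemma}\label{lem:max}
(a) If $M$ is a random walk or a L\'evy process with mean $-c<0$ and variance $v$ per unit time, then $\E\Gamma(M)(t)\le v/(2c)$ for all $t$.

(b) If $\E e^{O_k/r}\le L$ for all $k\ge0$ and $0<c\le r$, then $\E\sup_{k\ge0}(O_k-ck)\le r\log(2Lr/c)$.
\end{lemma}

Fix $h\in(0,1/2]$, and call $[kh,(k+1)h]$ the $k$th block.

\begin{definition}
A noise $\xi$ is \emph{$h$-regular} if its coordinates are independent, the increment paths of each coordinate over the blocks are i.i.d., $\E\xi(h)=(-h,0,\dots,0)$, and
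\[
\E\exp\Big(h^{-1/2}\sup_{s\le h}|\xi_j(s)|\Big)\le K\qquad(0\le j\le N).
\]
Two such noises are \emph{matched} if, for each $j$, $\xi_j(h)$ and $\xi_j'(h)$ can be coupled so that $\E(\xi_j(h)-\xi_j'(h))^2\le Kh^2$.
\end{definition}

\begin{lemma}\label{lem:match}
If $\eps\le h\le1/2$, then $\xi^\eps$, $B$ and $B^h$ are $h$-regular and pairwise matched.
\end{lemma}

\begin{proposition}\label{prop:transfer}
Let $\xi$ and $\xi'$ be matched $h$-regular noises, and let $\tau_i'\le\tau_i+h$ for all $i$. Every control $U$ for $(\xi,\tau)$ can be converted into a control $U'$ for $(\xi',\tau')$ with
\[
C(\xi',U')\le C(\xi,U)+K\sqrt h\log(1/h).
\]
\end{proposition}

\begin{proof}
\emph{The construction.} The controller of $\xi'$ simulates $\xi$. When it has seen a complete block of $\xi_j'$, it draws the increment of $\xi_j$ over that block from the conditional law given by the coupling. It then draws the path of $\xi_j$ on the block given this increment. With fresh randomness for each draw, $\xi$ has the correct law, and the pairs of blocks are i.i.d.

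At time $t$ the controller knows $\xi_0$ up to $t-h$, and $\xi_i$ up to $t-\tau_i'-h\ge t-2h-\tau_i$. So it can compute $U(t-2h)$. Let $\alpha=\sqrt h$ and
\begin{equation}\label{eq:transfer}
U_i'(t)=(1-\alpha)U_i(t-2h)+\mu_i\big[\xi_0'(t)-(1-\alpha)\xi_0(t-2h)\big].
\end{equation}
Then $\sum_iU_i'=\xi_0'$, so $U'$ is a control.

\emph{The error.} Fix $i$. Put $X=\mu_i\xi_0-\xi_i$, $X'=\mu_i\xi_0'-\xi_i'$ and $Y(t)=X'(t)-(1-\alpha)X(t-2h)$. By \eqref{eq:transfer},
\[
(U_i'-\xi_i')(t)=(1-\alpha)(U_i-\xi_i)(t-2h)+Y(t),
\]
and hence
\[
\Gamma(U_i'-\xi_i')(t)\le\Gamma(U_i-\xi_i)(t-2h)+\Gamma(Y)(t).
\]
It remains to show that $\E\Gamma(Y)(t)\le K\sqrt h\log(1/h)$ for all $t$.

The sequence $M_k=X'(kh)-(1-\alpha)X(kh)$ is a random walk with first step $\alpha X(h)+(X'(h)-X(h))$. The step has mean $-2c$, where $c=\mu_ih^{3/2}/2$, and variance at most $K(\alpha^2h+h^2)\le Kh^2$.

Let $O_k$ be the supremum of $|Y(s)-M_k|$ over $s\in[kh,(k+1)h)$. It is at most the oscillation of $X'$ on block $k$ plus those of $X$ on blocks $k-2$ and $k-1$. By regularity and H\"older's inequality, $\E\exp(O_k/(K\sqrt h))\le K$. With $n=\lfloor t/h\rfloor$,
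\[
\Gamma(Y)(t)\le O_n+\max_{0\le k\le n}\big[M_n-M_k+c(n-k)\big]+\max_{0\le k\le n}\big[O_k-c(n-k)\big].
\]
The first term has mean at most $K\sqrt h$. By Lemma~\ref{lem:max}(a), the second has mean at most $Kh^2/c\le K\sqrt h$. By Lemma~\ref{lem:max}(b), the third has mean at most $K\sqrt h\log(1/h)$.
\end{proof}

The term $\alpha$ in \eqref{eq:transfer} reserves a little spare capacity at every server. This capacity drains the simulation errors, which is why the bound does not grow with time.

\begin{corollary}\label{cor:cont}
We have $0<V(0)\le V(\tau)\le N$, and $V(0)$ is the cost of the pooled system. If $\max_i|\tau_i-\tau_i'|\le h\le1/2$, then $|V(\tau)-V(\tau')|\le K\sqrt h\log(1/h)$.
\end{corollary}

\begin{proof}
Let $\Pi=\sum_{i\ge1}B_i-B_0$. By subadditivity, every control costs at least the pooled cost $\langle\E\Gamma(-\Pi)\rangle>0$. For $\tau=0$, the control $U_i=B_i-\mu_i\Pi$ attains it. The control $U_i=\mu_iB_0$ costs at most $N$ by Lemma~\ref{lem:max}(a). The last claim is Proposition~\ref{prop:transfer} with $\xi=\xi'=B$.
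\end{proof}

\subsection{A Dual Representation}\label{sec:dual}

For the rest of Section~\ref{sec:prop}, the noise is $B$ and $\gamma>0$. Let $T$ be an independent exponential time of rate $\gamma$. By \eqref{eq:idle},
\begin{equation}\label{eq:costI}
C(B,U)=-\frac1\gamma+\E\sum_iI_i(T).
\end{equation}

\begin{definition}
Random times $\theta_1,\dots,\theta_N\in[0,T]$, defined jointly with $(B,T)$ on some probability space, are \emph{indistinguishable} if the views $\cO(\theta_1),\dots,\cO(\theta_N)$ have the same law.
\end{definition}

These times may depend on the future and on additional randomness.

\begin{theorem}\label{thm:dual}
For $\gamma>0$,
\begin{equation}\label{eq:dual}
V(\tau)=-\frac1\gamma+\max\ \E\Big[\sum_{i\ge1}B_i(\theta_i)-B_0(\theta_1)\Big],
\end{equation}
where the maximum is over indistinguishable times and is attained. A nonrandomized control $U$ is optimal if and only if there are indistinguishable times such that, almost surely, each $\theta_i$ maximizes $B_i-U_i$ on $[0,T]$.
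\end{theorem}

The last condition says that queue $i$ is empty at $\theta_i$ and that server $i$ does not idle again before $T$.

\begin{proof}
\emph{Lower bound.} Let $U$ have finite cost. Take indistinguishable times, independent of the randomization $\zeta$. On $[0,T]$ we have $U_i\ge B_i-I_i(T)$ and $\sum_iU_i=B_0$, so $\sup_{[0,T]}|U_i|$ is integrable. Since $U_i$ is a function of the view and $\zeta$, we have $\E U_i(\theta_i)=\E U_i(\theta_1)$. Thus
\begin{equation}\label{eq:weak}
\E\sum_iI_i(T)\ge\E\sum_i(B_i-U_i)(\theta_i)=\E\Big[\sum_{i\ge1}B_i(\theta_i)-B_0(\theta_1)\Big].
\end{equation}

\emph{Upper bound.} Give path space the topology of uniform convergence on compact sets. Let $\mathcal K$ be the set of laws of $(B,T,\theta_1,\dots,\theta_N)$ with the given marginal for $(B,T)$ and with $0\le\theta_i\le T$. This set is convex, tight and closed, hence weakly compact.

Let $\Phi$ be the vector space of tuples $\phi=(\phi_1,\dots,\phi_N)$ of bounded continuous functions of the view that sum to zero and vanish at $\cO(0)$, which is a single point. Each $\phi$ defines a control $U_i=\mu_iB_0+\phi_i(\cO)$. For $\nu\in\mathcal K$, put
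\[
L(\phi,\nu)=\E_\nu\sum_{i\ge1}\big[B_i(\theta_i)-\mu_iB_0(\theta_i)-\phi_i(\cO(\theta_i))\big].
\]
The integrand is continuous and is dominated by an integrable function of $(B,T)$. So $L$ is continuous in $\nu$, and it is affine in each argument. The minimax theorem of \citet{Fan53} says that for such a function, with $\mathcal K$ compact and both sets convex, $\inf_\phi\max_\nu L=\max_\nu\inf_\phi L$.

Choosing the first maximizers of $B_i-U_i$ shows that $\max_\nu L(\phi,\nu)=\E\sum_iI_i(T)$. Hence, by \eqref{eq:costI},
\[
V(\tau)+\frac1\gamma\le\max_\nu\inf_\phi L(\phi,\nu).
\]
Suppose $\cO(\theta_i)$ and $\cO(\theta_j)$ have different laws under $\nu$. Then some bounded continuous $g$ with $g(\cO(0))=0$ separates them. Taking $\phi_i=-\phi_j$ to be a multiple of $g$ gives $\inf_\phi L=-\infty$. Otherwise the times are indistinguishable, and $L$ equals the expectation in \eqref{eq:dual} for every $\phi$. This proves \eqref{eq:dual}.

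\emph{Optimality.} If times as in the statement exist, then \eqref{eq:weak} is an equality and $U$ is optimal. Conversely, if $U$ is optimal, then \eqref{eq:weak} is an equality for the times that attain \eqref{eq:dual}. This forces $(B_i-U_i)(\theta_i)=I_i(T)$ almost surely.
\end{proof}

Every choice of indistinguishable times gives a lower bound on the cost. Taking them all equal gives the pooled bound at best. A better choice, described in the Appendix, gives the following.

\begin{corollary}\label{cor:pool}
If $\gamma>0$ and $\min_i\tau_i>0$, then $V(\tau)>V(0)$.
\end{corollary}

\subsection{Controls That Follow the Reports Are Not Optimal}

Suppose that all the delays equal $\ell>0$. The noise that the dispatcher sees at time $t$ is
\[
W(t)=\big(B_0(t),B_1(t-\ell),\dots,B_N(t-\ell)\big).
\]
A control that reacts to $W$ at once passes its fluctuations on to the queues. They then leave a trace at the last idle times, which lets the dispatcher tell those times apart.

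\begin{proposition}\label{prop:follow}
Let $U$ be a continuous nonrandomized control, and let $\ell\le a<b\le a+\ell$. Let $\sigma\in[a,b]$ be a random time with $\pr(\sigma>a)>0$, such that the indicator of $\{t<\sigma\}$ is a Borel function of $\cO(t)$. Suppose that
\[
U_i(a,t]=v_i\cdot W(a,t]+g_i(t)\qquad(a\le t\le\sigma,\ i=1,2),
\]
where $v_1,v_2\in\R^{N+1}$ are linearly independent constants. Here $g_i$ is an absolutely continuous function on $[a,b]$, determined by $\cO(b)$, with $g_i(a)=0$ and a square-integrable derivative. Then $C(B,U)>V(\tau)$.
\end{proposition}

\begin{proof}
\emph{A test statistic.} Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm given by $\mathrm{diag}(1,\mu_1,\dots,\mu_N)$, the covariance of $W$ per unit time on $[a,b]$. Choose $w$ with $(w,v_1)=1$ and $(w,v_2)=0$. Put $Z=w\cdot W$ and
\[
\Lambda(t)=\limsup_{s\downarrow0}\frac{Z(t-s,t]}{\sqrt{2s\log\log(1/s)}} .
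\]
This is a Borel function of $\cO(t)$.

\emph{Its value at local maxima.} For $i=1,2$ and $t\in[a,b]$, let $F_i(t)=B_i(a,t]-v_i\cdot W(a,t]$. Since $b-\ell\le a$, the Brownian motion $B_i(a,\cdot]$ is independent of $\cO(b)$. So $(Z,F_i)$ is a two-dimensional Brownian motion with drift on $[a,b]$, and
\[
Z(a,t]=-\rho_iF_i(t)+M_i(t),\qquad \rho_i=\frac{(w,v_i)}{\mu_i+\|v_i\|^2},
\]
where $M_i$ is a Brownian motion with drift, independent of $F_i$. We have $\rho_1>0$ and $\rho_2=0$. The variance rates of $M_1$ and $M_2$ are $\|w\|^2-\rho_1$ and $\|w\|^2$.

Fix a rational interval in $(a,b)$. Almost surely $F_i$ has a unique maximizer $\vartheta$ on it. This point is interior and independent of $M_i$, and $F_i(\vartheta-s,\vartheta]\ge0$ for small $s$. The law of the iterated logarithm for $M_i$ at $\vartheta$ gives, almost surely,
\begin{equation}\label{eq:lil}
\Lambda(\vartheta)<\|w\|\ \text{ if }i=1,\qquad \Lambda(\vartheta)=\|w\|\ \text{ if }i=2 .
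\end{equation}
There are countably many rational intervals, so \eqref{eq:lil} holds almost surely at every local maximizer of $F_i$ in $(a,b)$. Moreover, a fixed $t>a$ almost surely does not maximize $F_i$ on $[a,t]$. Given $\cO(b)$, the laws of $F_i$ and $F_i-g_i$ are equivalent by the Cameron--Martin theorem. Both statements therefore hold for $F_i-g_i$ as well.

\emph{The contradiction.} Suppose that $U$ is optimal, and take times $\theta_i$ as in Theorem~\ref{thm:dual}. On $[a,\sigma]$ we have $(B_i-U_i)(a,t]=F_i(t)-g_i(t)$. Since $T$ is independent of $B$, we have $\theta_i<T$ almost surely on the event $\{a<\theta_i<\sigma\}$. On this event $\theta_i$ is thus a local maximizer of $F_i-g_i$. By \eqref{eq:lil} and indistinguishability,
\[
\pr(a<\theta_1<\sigma)=\pr\big(a<\theta_1<\sigma,\ \Lambda(\theta_1)<\|w\|\big)=\pr\big(a<\theta_2<\sigma,\ \Lambda(\theta_2)<\|w\|\big)=0 .
\]
Now condition on $\cO(b)$ and on $B_1$ up to time $a$. This determines $\sigma$, $I_1(a)$ and $U_1$ on $[0,b]$. On $\{\sigma>a\}$, put $m=(a+\sigma)/2$. The increment $B_1(a,m]$ is conditionally Gaussian with positive variance. So with positive probability $(B_1-U_1)(m)>I_1(a)$ and $m<T<\sigma$. In that case every maximizer of $B_1-U_1$ on $[0,T]$ lies in $(a,\sigma)$, a contradiction.
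\end{proof}

\section{An Asymptotically Optimal Routing Policy}\label{sec:policy}

In Sections~\ref{sec:track} and~\ref{sec:opt}, $\gamma\ge0$ is arbitrary and $\eps\le\mu_*/2$.

\subsection{Tracking a Control}\label{sec:track}

A control may move large amounts of work between queues instantly, while a dispatcher can only direct new jobs. The following rule closes this gap with no regularity or moment assumption on the control.

Let $U$ be a control for $(\xi^\eps,\tau)$. In unscaled time, put $\bar U_i(t)=\mu_it+\eps^{-1}U_i(\eps^2t)$, so that $\sum_i\bar U_i=A$. Define the target and the surplus of server $i$ by
\[
Y_i=(1-\eps)\bar U_i+\eps\mu_iA,\qquad e_i=A_i-Y_i .
\]
Note that $\sum_ie_i=0$.

\begin{definition}[Tracking policy]
At an arrival at time $t$, block the server $k$ with the largest surplus $e_k(t-)$, breaking ties by index. Send the job to server $i\ne k$ with probability $\mu_i/(1-\mu_k)$.
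\end{definition}

\begin{proposition}\label{prop:track}
The tracking policy $\pi$ satisfies $J_\eps(\pi)\le C(\xi^\eps,U)+K\eps\log(1/\eps)$.
\end{proposition}

\begin{proof}
Fix $i$. Whenever it is not blocked, server $i$ receives an arrival with probability at least $p=\mu_i/(1-\mu_*)$. Without changing the law of the system, we may realize the dispatcher's choices by i.i.d.\ uniform marks, so that a job with mark at most $p$ goes to server $i$ unless it is blocked. Such jobs form a Poisson process $A^+$ of rate $(1-\eps)p$, independent of $S_i$.

The process $\Xi=\Gamma(S_i-A^+)$ is an M/M/1 queue that starts empty, with load at most $(1-\mu_*)/(1-\mu_*/2)<1$. At each time it is stochastically dominated by a fixed geometric variable.

Let $0\le s\le t$, and put $v=\sup\{u\in[0,s]:e_i(u)\ge-1\}$. For $u\in(v,s]$ we have $e_i(u-)\le-1$. The largest surplus is nonnegative, so server $i$ is not blocked on $(v,s]$. Hence $(A_i-S_i)(v,s]\ge-\Xi(s)$. Choose $r\in[0,v]$ with $e_i(r)\ge-1$, so close to $v$ that $S_i(r,v]\le1$. Then
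\[
(A_i-S_i)(s)\ge(Y_i-S_i)(r)-2-\Xi(s),
\]
and so
\[
(A_i-S_i)(s,t]\le e_i(t)+(Y_i-S_i)(r,t]+2+\Xi(s).
\]
Let $Z(u)=\mu_iA(u)-S_i(u)+\mu_i\eps u/2$ and $c=\mu_i\eps^2/2$. Then
\[
(Y_i-S_i)(r,t]=(1-\eps)(\bar U_i-S_i)(r,t]+\eps Z(r,t]-c(t-r).
\]
Since $r\le s$, taking the supremum over $s$ gives
\begin{equation}\label{eq:trackbound}
Q_i(t)-e_i(t)-\Gamma(\bar U_i-S_i)(t)\le2+\eps\,\Gamma(Z)(t)+\sup_{0\le s\le t}\big[\Xi(s)-c(t-s)\big].
\end{equation}

The L\'evy process $Z$ has drift $-\mu_i\eps/2$ and variance rate at most $2\mu_i$. So $\eps\,\E\Gamma(Z)(t)\le2$ by Lemma~\ref{lem:max}(a). For $s\in[t-k-1,t-k]$,
\[
\Xi(s)\le O_k:=\Xi(t-k-1)+S_i(t-k-1,t-k],
\]
and $\E e^{O_k/K}\le K$. By Lemma~\ref{lem:max}(b), the last term of \eqref{eq:trackbound} has mean at most $K\log(1/\eps)$.

Thus the positive part of the left side of \eqref{eq:trackbound} has mean at most $K\log(1/\eps)$, for every $i$ and $t$. When we sum over $i$, the surpluses cancel:
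\[
\E\sum_iQ_i(t)\le\E\sum_i\Gamma(\bar U_i-S_i)(t)+K\log(1/\eps).
\]
Rescaling gives the result.
\end{proof}

\subsection{The Optimality of the Tracking Policy}\label{sec:opt}

Choose a review period $h\in[\eps,1/2]$, and let $\tau_i^h=h\lfloor\tau_i/h\rfloor$. The policy $\pi^h$ is built in three steps.
\begin{enumerate}
\item Take a control for the periodic problem $(B^h,\tau^h)$ whose cost is within $h$ of optimal.
\item Convert it by \eqref{eq:transfer} into a control for $(\xi^\eps,\tau)$.
\item Apply the tracking policy.
\end{enumerate}
In the periodic problem, \eqref{eq:idle} shows that nothing is gained by moving the control between reviews. Step 1 is therefore a convex dynamic program. Its state lists the last reported queue lengths, the allocations made since, and the latest arrivals. It has at most $N+1+\sum_i\tau_i/h$ coordinates, and the program does not involve $\eps$.

\begin{theorem}\label{thm:main}
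For all $\gamma\ge0$, $\tau\in[0,\infty)^N$ and $\eps\le\mu_*/2$,
\begin{equation}\label{eq:main}
\big|J_\eps^*(\tau)-V(\tau)\big|\le K\sqrt\eps\log(1/\eps).
\end{equation}
For every $h\in[\eps,1/2]$,
\begin{equation}\label{eq:mainpolicy}
J_\eps(\pi^h)\le J_\eps^*(\tau)+K\sqrt h\log(1/h).
\end{equation}
In particular, if $\eps\to0$ and $\eps^2d_i\to\tau_i$ for each $i$, then the optimal cost converges to $V(\tau)$. The policy $\pi^h$ attains this limit whenever $\eps\le h\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq:relax} and Proposition~\ref{prop:track},
\[
0\le J_\eps^*(\tau)-V(\xi^\eps,\tau)\le K\eps\log(1/\eps).
\]
By Lemma~\ref{lem:match} and Proposition~\ref{prop:transfer} with $h=\eps$, applied in both directions,
\[
|V(\xi^\eps,\tau)-V(\tau)|\le K\sqrt\eps\log(1/\eps).
\]
Together these give \eqref{eq:main}.

For general $h$, let $\delta=\sqrt h\log(1/h)$. Both $h$ and $\eps\log(1/\eps)$ are at most $K\delta$. Since $\tau_i\le\tau_i^h+h$, Propositions~\ref{prop:transfer} and~\ref{prop:track} give $J_\eps(\pi^h)\le V(B^h,\tau^h)+K\delta$. Proposition~\ref{prop:transfer} in the other direction, together with \eqref{eq:relax}, gives $V(B^h,\tau^h)\le J_\eps^*(\tau)+K\delta$. This proves \eqref{eq:mainpolicy}. The last claims follow from Corollary~\ref{cor:cont}.
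\end{proof}

\subsection{Joining the Shortest Estimated Queue}

Suppose that all the servers report with delay $d=\ell/\eps^2$, where $\ell>0$. The natural linear estimate of $Q_i(t)$ is the last reported length, plus the jobs sent since, minus the expected service since:
\[
\hat Q_i(t)=A_i(t)-D_i(t-d)-\mu_i(t\wedge d).
\]
Let $\hat\pi$ send each job to a server with the smallest estimate. For identical servers, this is the rule that picks a server with the fewest unacknowledged jobs. Its limit is a delay equation of the kind derived by \citet{AL21}. The Appendix gives a short proof for our model.

\begin{lemma}\label{lem:limit}
Let $\hat U$ be the control for $B$ determined, on successive intervals of length $\ell$, by
\begin{equation}\label{eq:sdde}
\hat U_i(t)=\frac{B_0(t)}N+R_i(t-\ell)-\frac1N\sum_kR_k(t-\ell),\qquad R_i(t)=B_i(t)-\sup_{s\le t}(B_i-\hat U_i)(s).
\end{equation}
If $\gamma>0$, then $\liminf_{\eps\to0}J_\eps(\hat\pi)\ge C(B,\hat U)$.
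\end{lemma}

\begin{theorem}\label{thm:jseq}
For all $N\ge2$, all service rates, all $\gamma>0$ and all $\ell>0$,
\[
\liminf_{\eps\to0}\frac{J_\eps(\hat\pi)}{J_\eps^*(\ell,\dots,\ell)}>1 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:limit}, it suffices to show that $\hat U$ is not optimal. Let $q_i=\Gamma(\hat U_i-B_i)$. Take $a=3\ell/2$, $b=2\ell$ and
\[
\sigma=b\wedge\inf\{t\ge a:\min_iq_i(t-\ell)=0\}.
\]
The paths $q_i$ up to time $t-\ell$ are functions of $\cO(t)$. On $[0,\ell]$ we have $\hat U_i=B_0/N$, so $q_i(\ell/2)>0$ almost surely, and hence $\sigma>a$.

For $t\in[a,\sigma]$, no server idles between $a-\ell$ and $t-\ell$. By \eqref{eq:sdde},
\[
\hat U_i(a,t]=\frac1NB_0(a,t]+B_i(a-\ell,t-\ell]-\frac1N\sum_{k\ge1}B_k(a-\ell,t-\ell].
\]
The coefficient vectors for $i=1$ and $i=2$ are different and have the same nonzero first coordinate. They are therefore linearly independent, and Proposition~\ref{prop:follow} applies with $g_i=0$.
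\end{proof}

\section{Conclusions and Discussion}\label{sec:concl}

We have determined the optimal heavy-traffic cost of routing with delayed information, uniformly over all delays, and constructed a policy that attains it. With long delays the right benchmark is the value $V(\tau)$ of a convex Brownian problem, and no longer the pooled system. The dual formula shows what an optimal dispatcher balances: the chances, given its view, that the present moment is each server's last idle time. Equalizing linear estimates of the queue lengths does not achieve this.

Several questions remain. We have assumed exponential service and a fixed number of servers. We do not have a closed form for $V$, and we have not shown that its infimum is attained, which Theorem~\ref{thm:main} does not require. Theorem~\ref{thm:main} covers the average cost, but Theorems~\ref{thm:two}, \ref{thm:dual} and~\ref{thm:jseq} are proved only with discounting. Finally, Proposition~\ref{prop:follow} concerns controls that are locally linear in the reports. It does not cover routing by the exact conditional means of the queues.

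\begin{thebibliography}{99}

\bibitem[Altman et~al.(2003)]{AGH03}
Altman, E., Gaujal, B. and Hordijk, A. (2003). \emph{Discrete-Event Control of Stochastic Networks: Multimodularity and Regularity}. Springer.

\bibitem[Altman and Stidham(1995)]{AS95}
Altman, E. and Stidham, S. (1995). Optimality of monotonic policies for two-action Markovian decision processes, with applications to control of queues with delayed information. \emph{Queueing Systems} 21, 267--291.

\bibitem[Artiges(1995)]{Art95}
Artiges, D. (1995). Optimal routing into two heterogeneous service stations with delayed information. \emph{IEEE Trans. Automat. Control} 40, 1234--1236.

\bibitem[Atar and Lipshutz(2021)]{AL21}
Atar, R. and Lipshutz, D. (2021). Heavy traffic limits for join-the-shortest-estimated-queue policy using delayed information. \emph{Math. Oper. Res.} 46, 268--300.

\bibitem[Br\'emaud(1981)]{Bre81}
Br\'emaud, P. (1981). \emph{Point Processes and Queues}. Springer.

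\bibitem[Budhiraja and Ghosh(2012)]{BG12}
Budhiraja, A. and Ghosh, A. P. (2012). Controlled stochastic networks in heavy traffic: convergence of value functions. \emph{Ann. Appl. Probab.} 22, 734--791.

\bibitem[Ephremides et~al.(1980)]{EVW80}
Ephremides, A., Varaiya, P. and Walrand, J. (1980). A simple dynamic routing problem. \emph{IEEE Trans. Automat. Control} 25, 690--693.

\bibitem[Fan(1953)]{Fan53}
Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 42--47.

\bibitem[Hajek(1984)]{Haj84}
Hajek, B. (1984). Optimal control of two interacting service stations. \emph{IEEE Trans. Automat. Control} 29, 491--499.

\bibitem[Harrison(1996)]{Har96}
Harrison, J. M. (1996). The BIGSTEP approach to flow management in stochastic processing networks. In \emph{Stochastic Networks: Theory and Applications}. Oxford University Press.

\bibitem[He et~al.(2025)]{HYY25}
He, S., Yang, Y. and Yu, Y. (2025). Randomized routing to remote queues. arXiv:2505.04942.

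\bibitem[Hyyti\"a and Righter(2021)]{HR21}
Hyyti\"a, E. and Righter, R. (2021). Dynamic routing problems with delayed information. In \emph{Performance Evaluation Methodologies and Tools (VALUETOOLS 2021)}. Springer.

\bibitem[Kingman(1962)]{Kin62}
Kingman, J. F. C. (1962). Some inequalities for the queue GI/G/1. \emph{Biometrika} 49, 315--324.

\bibitem[Kuri and Kumar(1995)]{KK95}
Kuri, J. and Kumar, A. (1995). Optimal control of arrivals to queues with delayed queue length information. \emph{IEEE Trans. Automat. Control} 40, 1444--1450.

\bibitem[Lipshutz(2019)]{Lip19}
Lipshutz, D. (2019). Open problem---load balancing using delayed information. \emph{Stochastic Systems} 9, 305--306.

\bibitem[Mitzenmacher(2000)]{Mit00}
Mitzenmacher, M. (2000). How useful is old information? \emph{IEEE Trans. Parallel Distrib. Syst.} 11, 6--20.

\bibitem[Murota(2003)]{Mur03}
Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

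\bibitem[Reiman(1984)]{Rei84}
Reiman, M. I. (1984). Some diffusion approximations with state space collapse. In \emph{Modelling and Performance Evaluation Methodology}. Springer.

\bibitem[Rio(2009)]{Rio09}
Rio, E. (2009). Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 802--817.

\bibitem[Rockafellar and Wets(1976)]{RW76}
Rockafellar, R. T. and Wets, R. J.-B. (1976). Nonanticipativity and $L^1$-martingales in stochastic optimization problems. \emph{Math. Programming Study} 6, 170--187.

\bibitem[Topkis(1978)]{Top78}
Topkis, D. M. (1978). Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26, 305--321.

\bibitem[Winston(1977)]{Win77}
Winston, W. (1977). Optimality of the shortest line discipline. \emph{J. Appl. Probab.} 14, 181--189.

\bibitem[Xu et~al.(2016)]{XZZ16}
Xu, Z., Zhang, J. and Zhang, R. Q. (2016). Instantaneous control of Brownian motion with a positive lead time. arXiv preprint.

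\bibitem[Zhou et~al.(2021)]{ZSW21}
Zhou, X., Shroff, N. and Wierman, A. (2021). Asymptotically optimal load balancing in large-scale heterogeneous systems with multiple dispatchers. \emph{Performance Evaluation} 145. arXiv:2002.08908.

\bibitem[Zipkin(2008)]{Zip08}
Zipkin, P. (2008). On the structure of lost-sales inventory models. \emph{Oper. Res.} 56, 937--944.

\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
The path of $D_i$ up to $t-d_i$ is determined by those of $A_i$ and $S_i$. So a dispatcher that observes $S_i$ can run any policy based on $D_i$.

Conversely, let a dispatcher that observes $D_i$ generate private independent Poisson processes $S_i'$ of rates $\mu_i$, and put
\[
\tilde S_i(t)=D_i(t)+\int_0^t\mathbf 1_{\{Q_i(s-)=0\}}\,dS_i'(s).
\]
It knows $\tilde S_i$ up to $t-d_i$, and $Q_i=\Gamma(A_i-\tilde S_i)$. Under any policy, $A,\tilde S_1,\dots,\tilde S_N$ have constant intensities $1-\eps,\mu_1,\dots,\mu_N$ and no common jumps. By Watanabe's theorem \citep{Bre81}, counting processes with these properties are independent Poisson processes. A policy based on $S$ can therefore be run with $\tilde S$, and the queues have the same law.
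\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Fix $z$ and let $H^*=\inf_PH(z,P)$. Monotone limits of plans are plans. The cost is continuous along such limits by dominated convergence, since $Q_1(t)+Q_2(t)$ is at most $A(t)$ plus the number of outstanding jobs.

By \eqref{eq:L} with $z'=z$ and $k=0$,
\[
H(z,P\vee P')-H^*\le\big(H(z,P)-H^*\big)+\big(H(z,P')-H^*\big).
\]
Choose plans $P^n$ with $H(z,P^n)\le H^*+2^{-n}$. Then $\sup_{m\ge n}P^m$ costs at most $H^*+2^{1-n}$, so $\limsup_nP^n$ is optimal.

The same inequality shows that the optimal plans are closed under countable suprema. Take a sequence of them along which $\E\int_0^\infty e^{-t}P(t)\,dt$ tends to its supremum over all optimal plans. The supremum of this sequence is optimal and dominates every optimal plan almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
For a random walk, (a) is the inequality of \citet{Kin62}. For a L\'evy process, apply it to the dyadic skeletons of $[0,t]$ and pass to the limit. For (b), Jensen's inequality gives
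\[
\exp\Big(r^{-1}\E\sup_k(O_k-ck)\Big)\le\sum_{k\ge0}Le^{-ck/r}\le\frac{2Lr}c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Regularity of $B$ and $B^h$ follows from Brownian scaling. They are matched because $B^h(h)=B(h)$.

Each coordinate of $\xi^\eps$ is the sum of a drift of size at most one and a martingale $M$. The martingale is $\eps$ times a compensated Poisson process of rate $\kappa/\eps^2$, with $\kappa\le1$. Put $u=2\eps/\sqrt h\le2$. Then
\[
\E e^{\pm2M(h)/\sqrt h}=\exp\big(\kappa h\eps^{-2}(e^{\pm u}-1\mp u)\big)\le e^8 ,
\]
and Doob's inequality gives regularity.

For matching we use the following case of Theorem~4.1 of \citet{Rio09}. Let $X_1,\dots,X_n$ be i.i.d.\ with mean $0$ and variance $s^2$. Then $\sum_jX_j$ can be coupled with a centered Gaussian variable of variance $ns^2$ so that the mean square difference is at most $c\,\E X_1^4/s^2$, where $c$ is universal.

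A Poisson variable of mean $x\ge1$ is a sum of $\lceil x\rceil$ i.i.d.\ Poisson variables with mean in $[1/2,1]$. After centering, it can thus be coupled with $\sqrt x\,G$, where $G$ is standard Gaussian, with bounded mean square difference. For $x<1$ the independent coupling does this. Hence $M(h)$ can be coupled with $\sqrt{\kappa h}\,G$ with mean square difference at most $K\eps^2\le Kh^2$.

This settles the service coordinates, where $\kappa=\mu_i$. For the arrival coordinate, $\kappa=1-\eps$ and $\xi_0^\eps(h)=M(h)-h$. It remains to note that $\E(\sqrt{\kappa h}\,G-\sqrt h\,G)^2\le h\eps^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pool}]
Let $r=\min_i\tau_i$, $\Sigma=\sum_{i\ge1}B_i$ and $\Pi=\Sigma-B_0$. Let $\theta$ be the maximizer of $\Pi$ on $[0,T]$, so that $V(0)=-1/\gamma+\E\Pi(\theta)$. For $\eta>0$, define the event
\[
E=\{\theta+r\le T,\ \Pi(\theta)-\Pi(\theta+r)\le\eta\}.
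\]
It has positive probability, because it occurs when $T\in[2r,3r]$ and $\Pi$ stays within $\eta/10$ of the line $t\mapsto-\eta t/(4r)$ on $[0,3r]$. Let $\theta'=\theta+r$ on $E$, and $\theta'=\theta$ otherwise.

The processes $\tilde B_i=B_i-\mu_i\Sigma$ are jointly independent of $(B_0,\Sigma,T)$. Put $\Delta=(\tilde B_1-\tilde B_2)(\theta,\theta']$. Let $(\theta_1,\theta_2)=(\theta',\theta)$ if $\Delta>0$, and $(\theta_1,\theta_2)=(\theta,\theta')$ otherwise. For $i\ge3$, choose $\theta_i$ from $\{\theta,\theta'\}$ by an independent fair coin.

The views at $\theta$ and $\theta'$ involve the service noise only up to time $\theta$. On $E$, given these views and $(B_0,\Sigma,T)$, the variable $\Delta$ is centered Gaussian with a fixed positive variance. So each $\theta_i$ is conditionally equally likely to be $\theta$ or $\theta'$, and the times are indistinguishable. Moreover,
\[
\E\Big[\sum_{i\ge1}B_i(\theta_i)-B_0(\theta_1)\Big]=\tfrac12\E\big[\Pi(\theta)+\Pi(\theta')\big]+\E\Delta^+\ge\E\Pi(\theta)+(c-\eta/2)\pr(E),
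\]
where $c=\E[\Delta^+\mid E]>0$ does not depend on $\eta$. Take $\eta=c$ and apply \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
By the functional central limit theorem and Skorokhod's representation, we may assume that $\xi^\eps\to B$ uniformly on compact sets, almost surely.

We first show that the estimates stay nearly equal. Let $G_i=(N-1)\hat Q_i-\sum_{k\ne i}\hat Q_k$. Let $s$ be the last time in $[0,t]$ at which a job was sent to server $i$, with $s=0$ if there is none. Then $G_i(s)\le N-1$. On $(s,t]$, $\hat Q_i$ does not increase, and all arrivals go to the other servers. Since $D_k$ increases no faster than $S_k$,
\[
G_i(t)\le N-1+\Gamma(L_i)(t),\qquad L_i(t)=\sum_{k\ne i}\big[S_k(t-d)+\mu_k(t\wedge d)\big]-A(t).
\]
After scaling,
\[
\eps L_i(t/\eps^2)=\sum_{k\ne i}\xi_k^\eps(t-\ell)-\xi_0^\eps(t)-\mu_it/\eps .
\]
The noise terms converge to a continuous limit and the drift tends to $-\infty$. So the scaled $\Gamma(L_i)$ tends to zero uniformly on compact sets. Since $\sum_iG_i=0$, so does each scaled $G_i$.

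Let $U^\eps$ be the control defined by $\hat\pi$, and put $R_i^\eps(t)=\xi_i^\eps(t)-\sup_{s\le t}(\xi_i^\eps-U_i^\eps)(s)$. Then $\eps\hat Q_i(t/\eps^2)=U_i^\eps(t)-R_i^\eps(t-\ell)$. Subtracting the average over $i$ gives
\[
U_i^\eps(t)=\frac{\xi_0^\eps(t)}N+R_i^\eps(t-\ell)-\frac1N\sum_kR_k^\eps(t-\ell)+o(1),
\]
uniformly on compact sets. The running supremum is Lipschitz in the uniform norm. Induction over the intervals $[n\ell,(n+1)\ell]$ then shows that $U^\eps\to\hat U$ uniformly on compact sets. Hence the scaled queues converge to $\Gamma(\hat U_i-B_i)$, and Fatou's lemma completes the proof.
\end{proof}

\end{document}
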